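\documentclass{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\la}{\lambda}
\newcommand{\cC}{{\cal C}}
\newcommand{\cL}{{\cal L}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\fin}{\hfill$\square$\par\medskip}

\begin{document}

\title{The St\"ackel systems and constant $r$-matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that every uniform St\"ackel system with polynomial metric and
potential has a Lax representation with a constant $r$-matrix. This
follows from a general theorem: a polynomial Lax matrix with a polynomial
dynamical $r$-matrix is a diagonal block of a power of a larger Lax matrix
whose $r$-matrix is constant. When the metric polynomial has simple roots,
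we prove that a constant $r$-matrix solving the classical Yang--Baxter
equation exists if and only if the genus of the curve does not exceed the
number $n$ of degrees of freedom. In this case explicit $2\times2$ matrices
are given. In the opposite case no algebraic Lax matrix of any size has
such an $r$-matrix.
\end{abstract}

\section{Introduction}

If the eigenvalues of a Lax matrix are in involution, then near a generic
point its Poisson brackets have the $r$-matrix form \cite{bv}. In general
the $r$-matrix is dynamical, that is, it depends on the point of the phase
space. The Lie-algebraic theory of integrable systems \cite{sts} needs two
further properties. The $r$-matrix should be \emph{constant}, a function
of the spectral parameters only, and it should solve the classical
Yang--Baxter equation. For a given system it is usually unknown whether
either property can be achieved by another choice of the Lax matrix.

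A basic example is the family of uniform St\"ackel systems studied by
Tsiganov \cite{ts}. Such a system is defined by the number $n$ of degrees
of freedom, a metric polynomial $Q$ of degree $m$ and a potential. Its
St\"ackel matrix comes from the differential of the Abel--Jacobi map of a
hyperelliptic curve of genus $g$. By Theorem 3 of \cite{ts}, the
$2\times2$ Lax matrix constructed there for the geodesic motion has the
standard rational $r$-matrix only for $m\le n$. Spaces of constant
curvature, $m=n+1$, are covered by Gaudin magnets with one more degree of
freedom \cite{kuz}. Potentials, apart from those of the lowest degrees,
lead to dynamical $r$-matrices \cite{eekt,ts}.

Lax pairs of size $2\times2$ are now known for arbitrary metric functions
and potentials \cite{van,bd}. The case $m=n+3$ appears as a reduced Gaudin
model on the intersection of two quadrics \cite{hit}. For $g>n$ the motion
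takes place on a stratum of the Jacobian and has movable branch points
\cite{af}. It was observed in \cite{eekl} that the dynamical term may be
avoided by passing to another system with more degrees of freedom. For the
degenerate Calogero--Moser models it can be removed by a gauge
transformation \cite{fp}.

The purpose of this paper is to decide both questions for the uniform
St\"ackel systems, on their own phase space and for Lax matrices of
arbitrary size. The two answers differ. A constant $r$-matrix exists for
every $m$ and every polynomial potential, and in fact for every polynomial
integrable system (Theorems \ref{t1} and \ref{t2}). A constant solution of
the Yang--Baxter equation exists exactly for $g\le n$ (Theorem \ref{t3}).
For the geodesic motion this replaces the bound $m\le n$ of \cite{ts} by
$m\le n+3$, and shows that the new bound is final.

\section{The St\"ackel systems}

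Let $\{p_j,q_k\}=\delta_{jk}$, $1\le j,k\le n$, and $n\ge2$. Fix a monic
polynomial $Q$ of degree $m$ and a polynomial $V$. The integrals
$H_1,\dots,H_n$ of the uniform St\"ackel system are defined by the
condition that the points $\gamma_j=(q_j,p_j)$ lie on the curve
\begin{equation}
\cC:\quad y^2=F(\la)=\frac{V(\la)+P(\la)}{Q(\la)},\qquad
P(\la)=\sum_{k=1}^nH_k\la^{n-k}.\label{curve}
\end{equation}
The potential $U$ of \cite{ts} corresponds to $V=QU$. The Hamiltonian is
\[
H=H_1=\sum_{j}\frac{Q(q_j)p_j^2-V(q_j)}{u'(q_j)},\qquad
u(\la)=\prod_j(\la-q_j)=\la^n+u_1\la^{n-1}+\dots+u_n,
\]
and the time derivative is $\{H,\cdot\,\}$. Differentiation of
$p_j^2=F(q_j)$ and Lagrange interpolation give
\begin{equation}
\{F(\mu),\cdot\,\}=\sum_j\ell_j(\mu)X_j,\label{flow}
\end{equation}
\[
\ell_j(\mu)=\frac{Q(q_j)\,u(\mu)}{Q(\mu)\,u'(q_j)(\mu-q_j)},\qquad
X_j=2p_j\partial_{q_j}+F'(q_j)\partial_{p_j},\qquad X_jF(\la)=0 .
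\]
These formulas hold for rational $V$ as well.

Define momenta $\pi_k$ by $\sum p_jdq_j=\sum\pi_kdu_k$. Then $p_j=v(q_j)$,
where
\[
v(\la)=-\sum_{k=1}^n\pi_k(\la^{k-1}+u_1\la^{k-2}+\dots+u_{k-1}),
\]
and $P$ is the remainder of $Qv^2-V$ modulo $u$. Thus the $H_k$ are
polynomials in the canonical coordinates $(u_k,\pi_k)$.

We shall use the following brackets from \cite{ts}. For a monic polynomial
$S$ of degree at most $n$ put
\begin{equation}
e(\la)=\frac{u(\la)}{S(\la)},\qquad
h(\la)=e(\la)\sum_j\frac{p_j}{e'(q_j)(\la-q_j)}.\label{eh}
\end{equation}
Then
\begin{equation}
\{e(\la),e(\mu)\}=\{h(\la),h(\mu)\}=0,\qquad
\{h(\la),e(\mu)\}=\frac{e(\mu)-e(\la)}{\la-\mu}.\label{ehbr}
\end{equation}
Indeed, the last formula follows from the partial fractions of $1/e$. It
says that $h(\la)$, which is linear in the momenta, is the vector field
acting on $e$ by a divided difference. Divided differences commute, and so
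do the $h(\la)$.

\section{St\"ackel flows and algebraic curves}

In this section $Q$ has simple roots. Put $l=\max(\deg V,n-1)$. For
generic values of the integrals the curve $(Qy)^2=Q(V+P)$ has genus
$g=[(m+l-1)/2]$, so that
\begin{equation}
g\le n\quad\Longleftrightarrow\quad m+l\le2n+2.\label{gn}
\end{equation}
The equations of motion have the Abel--Jacobi form
\begin{equation}
\sum_j\omega_k(\gamma_j)=\delta_{k1}\,dt,\qquad
\omega_k=\frac{\la^{n-k}d\la}{2Qy},\quad k=1,\dots,n.\label{aj}
\end{equation}
For $g\ge n$ the differentials $\omega_k$ are holomorphic. Our aim here is
to show that for $g>n$ the branching of the solutions cannot be removed by
algebraic means. We begin with a standard monodromy argument.

\begin{prop}\label{simple}
If $g>n$, the Jacobian of $\cC$ is simple for a dense set of values of
$(H_1,\dots,H_n)\in\bC^n$.
\end{prop}

\noindent{\it Proof.}
Let $G=V+P$ have degree $l$. Replace $P$ by $P+c\la$ with a small generic
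$c$. Then the critical points of $G$ are simple, and the values of $G$ at
these points and at the roots of $Q$ are all distinct. Indeed, the
derivatives of these values with respect to $c$ are the points themselves.

Consider the pencil of curves with branch points $Q(G+s)=0$, $s\in\bC$. At
each singular member exactly two branch points collide. The local
monodromy is the transvection along a vanishing cycle, or its square, and
this cycle lies over an arc joining two branch points. These arcs connect
all finite branch points. Indeed, the transpositions at the critical values
generate a transitive group on the roots of $G+s$, and each root of $Q$ is
joined to one of those roots.

Modulo 2, homology classes are even sets of branch points up to
complement, and the intersection number is the parity of the intersection
\cite{mum}. Hence the cycles of a spanning tree of arcs span
$H_1(\cC,\mathbb Q)$, and adjacent arcs give cycles with odd intersection
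number. A subgroup of finite index in the monodromy group contains a power
of each transvection. If it preserves a subspace, then each of our cycles
either belongs to this subspace or is orthogonal to it. By connectedness
the subspace is $0$ or $H_1(\cC,\mathbb Q)$.

Suppose that uncountably many Jacobians in the pencil are not simple. Then
some nonzero integral endomorphism $\alpha$ of $H_1$ with nonzero kernel is
complex linear at uncountably many points of the universal cover of the
base, and hence at all points. Its monodromy conjugates are endomorphisms
of one Jacobian with the same value of the positive definite Rosati form.
There are finitely many of them. So $\ker\alpha$ is preserved by a subgroup
of finite index, a contradiction.\fin

For the rest of this section $\cC$ may be any curve of genus $g>n$ with
simple Jacobian $J$, and $\omega_1,\dots,\omega_n$ any independent
holomorphic differentials. We regard them as forms on $J$. A nonzero
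holomorphic form cannot vanish on a subvariety of $J$ of positive
dimension, because the differences of its points generate $J$. The next
lemma is a special case of a theorem of Ax \cite{ax}, and the proof is his.

\begin{lemma}\label{lax}
If a nonconstant germ of an analytic curve in $J$ is annihilated by $k$
independent holomorphic forms, then its Zariski closure has dimension
greater than $k$.
\end{lemma}

\noindent{\it Proof.}
Embed the function field of the closure $Z$ in the field $\cal K$ of
meromorphic germs on the curve, with its derivation $D$. The given forms
define closed elements of $\Omega_{{\cal K}/\bC}$ which vanish on $D$, so
their Lie derivatives along $D$ are zero. They lie in a $\cal K$-subspace
of dimension $\dim Z-1$. If $\dim Z\le k$, take a shortest linear relation
among them with one coefficient equal to 1. Its Lie derivative is shorter,
so all the coefficients are constant. Thus a nonzero holomorphic form
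vanishes on $Z$, which is impossible.\fin

The Abel--Jacobi map sends the symmetric power $\cC^{(n)}$ birationally
onto a subvariety $W_n\subset J$, and (\ref{aj}) defines a rational vector
field $X$ on $W_n$. By a \emph{covering} we mean an irreducible variety $M$
with a finite unramified map onto a smooth Zariski open set
$W^\circ\subset W_n$ on which the $\omega_k$ form a coframe. Any finite set
of algebraic functions on $W_n$ becomes regular on some covering.

\begin{prop}\label{branch}
1) Every trajectory of $X$ in a covering $M$ is Zariski dense.

2) Let $\varphi=(\varphi_1,\dots,\varphi_s)$ be regular functions on $M$,
not all constant, such that each $X\varphi_i$ is a polynomial in
$\varphi$. Then some germ of a trajectory $x(t)$ continues in $M$, along a
closed path in the $t$-plane, to a germ $\tilde x(t)$ such that some
$\varphi_i(\tilde x(t))$ is transcendental over $\bC(\varphi(x(t)))$.
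\end{prop}

\noindent{\it Proof.}
A trajectory is annihilated by $\omega_2,\dots,\omega_n$, so 1) follows
from Lemma \ref{lax}. In particular, rational integrals of $X$ on $M$ are
constant.

The span of the $d\varphi_i$ over $\bC(M)$ is stable under the Lie
derivative along $X$, which kills the $\omega_k$. Its reduced echelon basis
with respect to the $\omega_k$ therefore has constant coefficients. So a
nonzero holomorphic form vanishes on the general fibre of $\varphi$, and
this fibre is finite. Thus $\bC(M)$ is algebraic over $\bC(\varphi)$.

Let $\widehat W$ be the normalization of $W_n$. The form
$\vartheta=\omega_1\wedge\dots\wedge\omega_n$ has zeros on the smooth part
of $\widehat W$. Otherwise the ratio of any holomorphic $n$-form on $J$ to
$\vartheta$ would be regular on $\widehat W$, hence constant. The tangent
spaces of $W_n$ would then be parallel, and $g-n>0$ holomorphic forms would
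vanish on $W_n$.

Let $\Delta$ be a component of the zero divisor of $\vartheta$. The form
$\omega_2\wedge\dots\wedge\omega_n$ does not vanish on $\Delta$. Otherwise
$\Delta$, which has dimension $n-1$ and maps finitely to $J$, would contain
a germ annihilated by $n-1$ forms, contrary to Lemma \ref{lax}. So near a
general point of $\Delta$ there are coordinates $(z,t_2,\dots,t_n)$ with
$dt_k=\omega_k$, such that $\Delta=\{z=0\}$ and all points with $z\ne0$ lie
in $W^\circ$. The punctured disc $t_2=\dots=t_n=0$ is tangent to $X$. Since
$\vartheta$ vanishes on $\Delta$, the time on this disc is $t=z^\kappa$,
$\kappa\ge2$, after a change of $z$.

An arc from $z$ to $\zeta z$, $\zeta=e^{2\pi i/\kappa}$, is a closed path
in time. Lift it to $M$, and let $x(t)$, $\tilde x(t)$ be the germs at its
ends. The difference of their images in $J$ is annihilated by all of
$\omega_1,\dots,\omega_n$. It is not constant, since it is nonzero for
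$z\ne0$ and tends to zero with $z$. By Lemma \ref{lax} the coordinates of
$x$ and $\tilde x$ generate a field of transcendence degree greater than
$n$. The coordinates of $x$ alone give degree $n$, and those of $\tilde x$
are algebraic over $\bC(\varphi(\tilde x))$ by 1). This proves 2).\fin

\section{The Lax representations}

A matrix $L(\la)$ has the $r$-matrix $r$ if
\begin{equation}
\{L_1(\la),L_2(\mu)\}=[r_{12}(\la,\mu),L_1(\la)]-[r_{21}(\mu,\la),L_2(\mu)].
\label{rbr}
\end{equation}
Here $L_1=L\otimes1$, $L_2=1\otimes L$, $r_{21}=\Pi r_{12}\Pi$, and $\Pi$
permutes the factors. We also regard $r$ as the operator
$r(\la,\mu)Y=\tr_2(r_{12}(\la,\mu)Y_2)$. Then (\ref{rbr}) implies the Lax
equations
\begin{equation}
\{L(\la),\tr L^k(\mu)\}=k\,[\,r(\la,\mu)L^{k-1}(\mu),L(\la)].\label{laxeq}
\end{equation}
We write $\sigma_+$, $\sigma_-$ for the upper and lower $2\times2$ matrix
units and $\sigma_3=[\sigma_+,\sigma_-]$.

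The following test will be used twice. Let $L$ be a traceless $2\times2$
matrix with $-\det L=F$ and nonzero upper right entry, and let
$r-\Pi/(\la-\mu)\in sl(2)\otimes sl(2)$. Both sides of (\ref{rbr}) are
skew-symmetric and lie in $sl(2)\otimes sl(2)$. The differentials of $F$
and of the two entries of the first row form a basis of $sl(2)^*$. So it is
enough to check the brackets between the entries of the first row, and the
first row of
\begin{equation}
\{L(\la),F(\mu)\}=[\,r(\la,\mu)L(\mu),L(\la)].\label{test}
\end{equation}

We start from the Jacobi--Mumford matrix \cite{mum,van,bd}
\begin{equation}
L(\la)=\begin{pmatrix}v&u\\ w&-v\end{pmatrix},\qquad w=\frac{F-v^2}{u}.
\label{L}
\end{equation}
The matrix $QL$ is a polynomial in $\la$, $u_k$ and $\pi_k$. Its $r$-matrix
is a variant of the dynamical ones in \cite{eekt,ts}, valid for every $m$.

\begin{prop}\label{dyn}
Let $K(\la)$ be the polynomial part of $QL/u$. Then $L$ has the $r$-matrix
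\begin{equation}
\rho_{12}(\la,\mu)=\frac{\Pi}{\la-\mu}
+\frac{K(\la)-K(\mu)}{(\la-\mu)\,Q(\mu)}\otimes\sigma_- ,\label{rho}
\end{equation}
which is a polynomial in $u_k$, $\pi_k$.
\end{prop}

\noindent{\it Proof.}
The second term does not contribute to the brackets of the first row, and
the first term gives (\ref{ehbr}) with $S=1$. Next,
\[
X_jL(\la)=-\frac{[L(q_j),L(\la)]}{\la-q_j}.
\]
For $u$ this is clear. For $v$ both sides have degree less than $n$, vanish
at $q_k$ for $k\ne j$, and take the value
$F'(q_j)-2p_jv'(q_j)=u'(q_j)w(q_j)$ at $q_j$. For $w$ it follows from
$X_jF=0$. Finally, the partial fractions of $QL/u$ give
\[
\rho(\la,\mu)L(\mu)=\sum_j\frac{\ell_j(\mu)L(q_j)}{\la-q_j}
+\frac{Q(\la)u(\mu)}{(\la-\mu)Q(\mu)u(\la)}\,L(\la).
\]
Together with (\ref{flow}) this proves (\ref{test}).\fin

Now we remove the dynamical variables from the $r$-matrix. Replacing a
polynomial by a larger matrix with linear entries is a familiar device
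\cite{val}. The point is that it can be done compatibly with (\ref{rbr}).

\begin{theorem}\label{t1}
Let the Poisson brackets of the coordinates $x_1,\dots,x_s$ be polynomials
of degree at most one. Let an $N\times N$ matrix $L(\la)$ have an
$r$-matrix $\rho$ with at most a simple pole at $\la=\mu$. Suppose that $L$
and $\rho$ are rational in the spectral parameters and polynomial in $x$,
of degrees at most $d$ and $d-1$, where $d\ge2$ is a power of two.

Then there is a matrix $\cL(\la)$ of some size $N'$, of degree one in $x$
and having every $x_i$ among its entries, such that
\begin{equation}
\cL^d=\begin{pmatrix}L&0\\0&*\end{pmatrix},\qquad
\det(z-\cL)=z^{N'-dN}\det(z^d-L),\label{power}
\end{equation}
and $\cL$ has a constant $r$-matrix with at most a simple pole at
$\la=\mu$. Both $\cL$ and this $r$-matrix are rational in the spectral
parameters.
\end{theorem}

\noindent{\it Proof.}
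Add a central variable $x_0$, to be set equal to 1 at the end, and make the
brackets, $L$ and $\rho$ homogeneous of degrees $1$, $d$ and $d-1$. We
describe a step which takes a pair $(L,\rho)$ of degrees $(2k,2k-1)$ to a
pair $(\cL,r)$ of degrees $(k,k-1)$, with (\ref{power}) holding for the
exponent 2. The theorem follows by repeating this step until $k=1$.

Let $\xi_1,\dots,\xi_D$ be all the monomials of degree $k$. Write
\[
L=\sum_{a,b}\beta_{ab}(\la)\,\xi_a\xi_b,\quad\beta_{ab}=\beta_{ba},
\qquad\rho_{12}=\sum_b\rho_b\,\xi_b,\quad\deg\rho_b=k-1.
\]
Consider block matrices with $N\times N$ blocks and $2D+1$ block indices
$0,a,\bar a$, where $1\le a\le D$. Let $E_{ij}(Y)$ have the single block
$Y$ at the place $(i,j)$, and let $E_{ij}=E_{ij}(1)$. Put
\begin{equation}
\cL=\sum_a\xi_a\cL^{(a)},\qquad
\cL^{(a)}=E_{a0}+E_{0\bar a}+\sum_bE_{0b}(\beta_{ab}).\label{big}
\end{equation}
This matrix has the form $\left(\begin{smallmatrix}0&A\\B&0\end{smallmatrix}\right)$
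with $AB=L$, which gives (\ref{power}) for the exponent 2.

Introduce
\[
w_a(Y)=E_{0a}(Y)+E_{\bar a0}(Y),\qquad
\tau_a=\cL^{(a)}-\sum_bw_b(\beta_{ab}).
\]
Multiplying the blocks and using $\beta_{ab}=\beta_{ba}$, we find
\begin{align}
\Bigl[E_{ac}-E_{\bar c\bar a}-\sum_bE_{\bar bc}(\beta_{ab}),\ \cL\Bigr]
&=\xi_c\tau_a,\label{i1}\\
\Bigl[2\,{\rm diag}(Y,\dots,Y)+\sum_{a,b}E_{\bar ab}([Y,\beta_{ab}]),\ \cL\Bigr]
&=\sum_{a,c}\xi_c\,w_a([Y,\beta_{ca}]),\label{i2}\\
\bigl[E_{\bar ac}(Y)-E_{\bar ca}(Y),\ \cL\bigr]
&=\xi_cw_a(Y)-\xi_aw_c(Y).\label{i3}
\end{align}
Let $\equiv$ denote equality modulo tensors
$[r',\cL_1(\la)]+[r'',\cL_2(\mu)]$ with $r'$, $r''$ of degree $k-1$ in $x$.
We claim that $\{\cL_1,\cL_2\}\equiv0$.

Every monomial of degree $2k-1$ is divisible by some $\xi_c$. So by
(\ref{i1}) the terms containing $\tau_a$ in either factor may be dropped:
\[
\{\cL_1,\cL_2\}\equiv\sum_{a,b}(w_a\otimes w_b)(Z^0_{ab}),\qquad
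Z^0_{ab}=\sum_{c,c'}\{\xi_c,\xi_{c'}\}\,\beta_{ca}(\la)\otimes\beta_{c'b}(\mu).
\]
By (\ref{i2}),
\[
\sum_{a,b}(w_a\otimes w_b)(Z^1_{ab})\equiv0,\qquad
Z^1_{ab}=\sum_c\xi_c\,[\rho_b,\beta_{ca}(\la)\otimes1].
\]
The same holds for $Z^2_{ab}$, obtained from $Z^1_{ba}$ by interchanging
the two factors and the two spectral parameters. Hence we may replace $Z^0$
by $Z=Z^0-(Z^1-Z^2)/4$. For this tensor
\begin{equation}
4\sum_{a,b}\xi_a\xi_bZ_{ab}
=\{L_1,L_2\}-[\rho_{12},L_1]+[\rho_{21},L_2]=0.\label{zero}
\end{equation}

Expand $\sum(w_a\otimes w_b)(Z_{ab})$ into terms
$\eta\,(w_a\otimes w_b)(C)$, where $\eta$ is a monomial of degree $2k-1$
and $C$ is independent of $x$. In view of (\ref{zero}), it suffices to show
that the class of such a term depends only on $C$ and on the product
$\eta\xi_a\xi_b$.

By (\ref{i3}), the class does not change when $\xi_a$ is exchanged with any
divisor of $\eta$ of degree $k$. We can also exchange a single variable of
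$\xi_a$ with a single variable $x_i$ of $\eta$. For $k=1$ this is the same
move. For $k\ge2$ we have $2k-2\ge k$, so we first exchange $\xi_a$ with a
divisor of $\eta/x_i$. The new $\eta$ is divisible by $x_i\xi_a$, and a
second move extracts the required monomial. The same applies to $\xi_b$.
These transpositions generate all permutations of the $4k-1$ factors of
$\eta\xi_a\xi_b$, which proves the claim.

Thus $\{\cL_1,\cL_2\}=[r',\cL_1]+[r'',\cL_2]$. By skew-symmetry of the
bracket, (\ref{rbr}) holds with
\[
r_{12}(\la,\mu)=\tfrac12\bigl(r'_{12}(\la,\mu)-r''_{21}(\mu,\la)\bigr).
\]
The entries of $r$ are polynomial in those of $\beta(\la)$, $\beta(\mu)$
and at most linear in those of the $\rho_b$. So $r$ is rational and its
pole at $\la=\mu$ is at most simple.\fin

For $k=1$ the permutation of three factors is the one which produces the
Levi-Civita connection; see \cite{bor} for relations between $r$-matrices
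and connections on Lie groups.

Theorem \ref{t1} applies to $L={\rm diag}(I_1,\dots,I_N)$, $\rho=0$, where
the $I_k$ are arbitrary commuting polynomials. So every polynomial
integrable system, on $\bC^{2n}$ or on the dual of a Lie algebra, has a Lax
matrix with a constant $r$-matrix whose spectral invariants are the given
integrals. Applied to (\ref{L}) and (\ref{rho}), it gives the following
result.

\begin{theorem}\label{t2}
For all polynomials $Q$ and $V$ the uniform St\"ackel system has a Lax
matrix $\cL(\la)$ of degree one in the canonical coordinates $(u_k,\pi_k)$
with a constant rational $r$-matrix. Its nonzero eigenvalues are given by
$z^{2d}=F(\la)$, where $d$ is a power of two, and the Lax equations are
equivalent to the Hamilton equations.
\end{theorem}

The last assertion holds because all the coordinates are entries of $\cL$.
The link with the Abel--Jacobi map is also retained. By (\ref{power}), the
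first two components of an eigenvector of $\cL$ with $z\ne0$ form an
eigenvector of (\ref{L}) with $y=z^d$, and the ratio $u/(y-v)$ of these
components determines the separated variables.

\section{The Yang--Baxter equation}

For an $r$-matrix which need not be skew-symmetric, the classical
Yang--Baxter equation reads
$[r_{12},r_{13}]+[r_{12},r_{23}]+[r_{32},r_{13}]=0$. In operator form it is
\begin{equation}
[r(\la,\mu)Y,r(\la,\nu)Z]
=r(\la,\mu)[Y,r(\mu,\nu)Z]+r(\la,\nu)[r(\nu,\mu)Y,Z].\label{yb}
\end{equation}
It is sufficient, but not necessary, for the Jacobi identity in
(\ref{rbr}).

By a \emph{Yang--Baxter representation} of $H$ we mean a finite sum
$\cL(\la)=\sum\varphi_iA_i(\la)$ with the following properties.

1) The $\varphi_i$ are algebraic functions on the phase space. The $A_i$
are linearly independent square matrices of any size, holomorphic in some
disc.

2) The matrix $\cL$ has a constant $r$-matrix which satisfies (\ref{yb}),
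and $(\la-\mu)r(\la,\mu)$ is holomorphic for $\la$, $\mu$ in this disc.

3) Locally $H$ is a function of finitely many Taylor coefficients of the
$\tr\cL^k(\la)$, and $\{H,\cL\}\ne0$.

The definition is local in $\la$. It therefore includes rational,
trigonometric and elliptic $r$-matrices, spectral parameters on any curve,
and Lax matrices without a spectral parameter. No condition is imposed on
the residue of $r$, and $\cL$ need not determine the point of the phase
space.

\begin{theorem}\label{t3}
Let $n\ge2$ and let $Q$ have simple roots. The following assertions are
equivalent:

a) $g\le n$, that is, $m+\max(\deg V,n-1)\le2n+2$.

b) The system has a rational $2\times2$ Yang--Baxter representation with
the spectral curve (\ref{curve}).

c) The system has a Yang--Baxter representation of some size.
\end{theorem}

Clearly b) implies c). We first show that a) implies b).

Solutions of (\ref{yb}) will be obtained from Lie algebras of functions, a
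method due to Cherednik \cite{cher}; see also \cite{skr,abe}. Let
$\mathfrak w$ be a Lie algebra of rational $sl(2)$-valued functions of
$\la$, in which only zero has no finite poles. Let $r-\Pi/(\la-\mu)$ lie in
$sl(2)\otimes sl(2)$ and be polynomial in $\la$. If
$r(\cdot,\mu)Y\in\mathfrak w$ for all traceless $Y$, then (\ref{yb}) holds.
Indeed, both sides belong to $\mathfrak w$ and have the same residues, and
for scalar $Y$ or $Z$ all terms vanish.

Suppose first that $m\le1$ and $\deg QV=2n+1$. Then (\ref{rho}) is already
constant. For $m=0$ we have the odd Mumford system \cite{van}, with
$\rho=\Pi/(\la-\mu)+a\,\sigma_-\otimes\sigma_-$, where $a$ is the leading
coefficient of $V$. Here $\mathfrak w$ consists of the functions
$Y_0+Y_1/\la+\dots$ with $Y_0=a(Y_1)_{12}\sigma_-$. For $Q=\la-\delta$ we
get $\rho=\Pi/(\la-\mu)+\sigma_+\otimes\sigma_-/(\mu-\delta)$. Here
$\mathfrak w$ consists of the functions $Y$ regular at $\delta$ and
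$\infty$ with $Y_{12}(\delta)=0$ and $Y(\infty)\in\bC\sigma_+$.

In the remaining cases write $F=(W+QP)/Q^2$ with $W=QV$. By a), we may
regard $W$, $Q$, $P$ as binary forms of degrees $2n+2$, $n+3$, $n-1$. A
M\"obius change of $\la$ with $y\,d\la$ invariant is a canonical point
transformation which preserves this form of $F$. It also preserves
(\ref{rbr}) and (\ref{yb}) if $L\,d\la$ and $r\,d\mu$ are kept invariant.
After such a change we may assume that $Q$ is monic of degree $n+3$. Its
roots are the $m$ old ones, where $W$ vanishes, and the image of $\infty$
with multiplicity $n+3-m$.

Write $Q=TS$ with a monic cubic $T$. For $m\ge3$ the roots of $T$ are three
of the old roots. For $m<3$ they are all the old roots and the image of
$\infty$ with multiplicity $3-m$. There is a polynomial $\chi$ with
\[
\chi^2\equiv W\pmod T,\qquad\deg\chi\le2 .
\]
Indeed, the only obstacle would be a simple zero of $W$ at a multiple root
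of $T$, and this is the case treated above.

Let $e=u/S$. Define $h-\chi/Q$ by the formula (\ref{eh}) with the momenta
$p_j-\chi(q_j)/Q(q_j)$. This shift is canonical, so (\ref{ehbr}) still
holds, and $h(q_j)=p_j$. Put $c=\lim_{\la\to\infty}\la h(\la)$ and
\begin{equation}
\cL=\begin{pmatrix}h&\tilde e\\ f&-h\end{pmatrix},\qquad
\tilde e=-c\,e,\qquad f=\frac{F-h^2}{\tilde e}.\label{LT}
\end{equation}
We claim that $\cL$ has the constant $r$-matrix
\begin{equation}
r=\frac{\Pi}{\la-\mu}+\frac12\,\sigma_3\otimes\sigma_+
+\Bigl(b\,\sigma_+-\frac{b_\la}{2}\,\sigma_3-\frac{b_{\la\la}}{2}\,\sigma_-\Bigr)
\otimes\sigma_-,\label{rT}
\end{equation}
where the subscripts denote derivatives of
\[
b(\la,\mu)=\frac{T(\la)-T(\mu)}{(\la-\mu)T(\mu)}.
\]

Let $G=1+\la\sigma_+$, so that
\[
G^{-1}\begin{pmatrix}\alpha&\beta\\ \gamma&-\alpha\end{pmatrix}G=
\begin{pmatrix}\alpha-\la\gamma&\beta+2\la\alpha-\la^2\gamma\\
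\gamma&\la\gamma-\alpha\end{pmatrix}.
\]
Let $\mathfrak w$ consist of the functions $Y$ such that $G^{-1}YG$ is
regular at $\infty$, $Y$ is regular at the roots of $T$, and $Y_{12}$
vanishes modulo $T$. This is a Lie algebra. If $Y\in\mathfrak w$ has no
finite poles, then $G^{-1}YG$ is constant. It is determined by the
quadratic polynomial $Y_{12}$, which is divisible by the cubic $T$, so
$Y=0$. The formula above and the identity
\begin{equation}
\bigl(r(\la,\mu)Y\bigr)_{12}=\frac{T(\la)\,Y_{12}}{(\la-\mu)T(\mu)}\label{r12}
\end{equation}
show that $r(\cdot,\mu)Y\in\mathfrak w$. So (\ref{rT}) solves (\ref{yb}).

Now we apply the test of Section 4. From (\ref{ehbr}) we get $\{c,h\}=0$
and $\{c,e(\mu)\}=e(\mu)-1$. Hence $\{h(\la),h(\mu)\}=0$ and
\[
\{h(\la),\tilde e(\mu)\}=\frac{\tilde e(\mu)-\tilde e(\la)}{\la-\mu},\qquad
\{\tilde e(\la),\tilde e(\mu)\}=\tilde e(\la)-\tilde e(\mu).
\]
These are the brackets given by the first two terms of (\ref{rT}), and the
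third term does not contribute to them.

It remains to check (\ref{test}). The variables $(p,q)$ are local
coordinates on the $2n$-dimensional affine space of pairs $(\tilde e,h)$
such that $S\tilde e$ and $S(h-\chi/Q)$ are polynomials of degrees at most
$n$ and $n-1$, and $\tilde e+\la h=O(\la^{-1})$. The function $Qf$ is a
polynomial, because $W+QP-(Qh)^2$ is divisible by $Tu$. Moreover
$G^{-1}\cL G=O(\la^{-2})$. This follows from $F=O(\la^{-4})$,
$f=O(\la^{-2})$ and
\[
h-\la f=\frac{h(\tilde e+\la h)-\la F}{\tilde e},\qquad
\tilde e+2\la h-\la^2f=\frac{(\tilde e+\la h)^2-\la^2F}{\tilde e}.
\]
Put $Y=r(\la,\mu)\cL(\mu)$ and $\delta\cL=[Y,\cL(\la)]$, so that
\[
\delta\tilde e=2Y_{11}\tilde e-2Y_{12}h,\qquad\delta h=Y_{12}f-Y_{21}\tilde e .
\]
The matrix $\delta\cL$ is regular at $\la=\mu$. By (\ref{r12}),
$S\delta\tilde e$ and $S\delta h$ are polynomials. Since
$G^{-1}\delta\cL\,G=O(\la^{-2})$, both $\delta h$ and
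$\delta\tilde e+\la\,\delta h$ are $O(\la^{-1})$. Thus
$(\delta\tilde e,\delta h)$ is tangent to our affine space. Its components
in the coordinates $(p,q)$ are
\begin{align*}
\delta q_j&=-\frac{\delta\tilde e(q_j)}{\tilde e'(q_j)}
=2p_j\frac{Y_{12}(q_j)}{\tilde e'(q_j)},\\
\delta p_j&=\delta h(q_j)+h'(q_j)\,\delta q_j
=F'(q_j)\frac{Y_{12}(q_j)}{\tilde e'(q_j)}.
\end{align*}
By (\ref{r12}), $Y_{12}(q_j)/\tilde e'(q_j)=-\ell_j(\mu)$. Comparison with
(\ref{flow}) gives the first row of (\ref{test}). This proves the claim.
Since $\tr\cL^2=2F$ and the zeros $q_j$ of $\tilde e$ move, property 3)
also holds, and b) follows.

\subsection{The obstruction for $g>n$}

Suppose that a Yang--Baxter representation is given, with its disc centred
at $\la=0$. Let $\mathfrak a$ be the Banach algebra of absolutely
convergent matrix Laurent series on a small circle around $0$. Write
$r=\theta(\mu)/(\mu-\la)+r_0(\la,\mu)$ with holomorphic $r_0$, and define
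bounded operators on $\mathfrak a$ by
\[
(RY)(\la)=\frac1{2\pi i}\oint_{|\mu|>|\la|}r(\la,\mu)Y(\mu)\,d\mu,\qquad
(\Theta Y)(\la)=\theta(\la)Y(\la).
\]
The same integral with $|\mu|<|\la|$ gives $R-\Theta$. Integrate (\ref{yb})
over $|\la|<|\nu|<|\mu|$, and also take its residue at $\la=\mu$. For
Laurent polynomials, and then by continuity on $\mathfrak a$, we get
\begin{equation}
[RY,RZ]=R\bigl([RY,Z]+[Y,(R-\Theta)Z]\bigr),\qquad
\Theta[RZ,Y]=[RZ,\Theta Y].\label{RB}
\end{equation}
The spectral invariants commute, so they are integrals of $H$. By
(\ref{laxeq}), along any given trajectory
\begin{equation}
\dot\cL=[R\,\Phi(\cL),\cL],\qquad\Phi(\cL)=\sum_kc_k(\la)\cL^k,\label{aks}
\end{equation}
where the sum is finite and the $c_k$ are Laurent polynomials independent
of time. The next lemma is a substitute for the factorization theorem of
\cite{sts} which needs no group and allows a degenerate residue.

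\begin{lemma}\label{single}
If a solution $\cL(t)$ of (\ref{aks}) continues along a closed path in the
$t$-plane to $\tilde\cL(t)$, then $\tilde\cL(t)=\Gamma\cL(t)$ for a linear
operator $\Gamma$ independent of $t$.
\end{lemma}

\noindent{\it Proof.}
Let the path start at $t=0$. Solve $\dot\gamma=(R\Phi(\cL))\gamma$,
$\gamma(0)=1$, along it, and let $\Gamma_t$ be the conjugation by
$\gamma(t)$. Then $\cL(t)=\Gamma_t\cL(0)$, and $\Gamma_t$ commutes with
$\Theta$. By (\ref{RB}), the operator $R_t=\Gamma_t^{-1}R\,\Gamma_t$
satisfies a Riccati equation with constant coefficients,
\[
\dot R_t=-R_tB(R_t-\Theta),\qquad B=\ad\Phi(\cL(0)).
\]
Define $E$ by $\dot E=B(R_t-\Theta)E$, $E(0)=1$. Then $R_tE$ is constant,
so $R_tE=R$ and $\dot E=BR-B\Theta E$. Hence $E$ is an entire function of
$t$. At the end of the path $E=1$ and $R_t=R$, so the final value $\Gamma$
of $\Gamma_t$ commutes with $R$. Therefore $\Gamma\cL(t)$ solves
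(\ref{aks}) with the initial value $\tilde\cL(0)$.\fin

Now let $g>n$. By Proposition \ref{simple} we can choose a regular point of
the phase space at which the $\varphi_i$ are unramified,
$\{H,\cL\}\ne0$, and the Jacobian is simple. Restrict the $\varphi_i$ to
the level surface through this point, and take a covering $M$ on which they
are regular. They are not all constant.

Equation (\ref{aks}) is a finite set of algebraic relations between the
$\varphi_i$ and the $X\varphi_i$. It holds on one trajectory, and so on all
of $M$ by part 1) of Proposition \ref{branch}. In particular, each
$X\varphi_i$ is a polynomial in $\varphi$. For the two germs in part 2) of
that proposition, Lemma \ref{single} shows that every
$\varphi_i(\tilde x(t))$ is a constant linear combination of the
$\varphi_j(x(t))$. But one of them is transcendental over
$\bC(\varphi(x(t)))$. This contradiction shows that c) implies a), and
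completes the proof of Theorem \ref{t3}.\fin

For example, the geodesic flow has a Yang--Baxter representation exactly
for $m\le n+3$. For $n=2$, $Q=\la$ and $V=\la^{k+1}$ we get the homogeneous
potential of degree $k$ which separates in parabolic coordinates on the
plane. It has such a representation exactly for $k\le4$, although it has a
constant $r$-matrix for every $k$.

The obstruction uses only the form (\ref{aks}) of the equations of motion.
So it applies equally to the quadratic bracket
$\{\cL_1,\cL_2\}=[r,\cL_1\cL_2]$. It also applies to the flows (\ref{aj})
on non-hyperelliptic curves of genus $g>n$ with simple Jacobian.

\section{Conclusion}

For a polynomial integrable system, the dependence of the $r$-matrix on the
dynamical variables is a property of the chosen Lax matrix, and it can
always be removed. The possibility of satisfying the Yang--Baxter equation
is a property of the system itself. For the uniform St\"ackel systems it
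holds exactly when the Abel--Jacobi map sends $\cC^{(n)}$ onto the whole
Jacobian.

The matrices given by Theorem \ref{t1} are large, and we do not know the
smallest size for which a constant $r$-matrix exists. Theorem \ref{t3} does
not treat metric polynomials with multiple finite roots, or $r$-matrices
with poles of higher order at $\la=\mu$.

Since the matrix of Theorem \ref{t2} has degree one in the canonical
variables, its relations (\ref{rbr}) survive canonical quantization without
ordering corrections. It would be interesting to recover the commuting
quantum integrals from them.

\end{document}
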